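\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HS}{\mathfrak{S}_2}
\newcommand{\TC}{\mathfrak{S}_1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vc}{v_{\mathrm{c}}}
\newcommand{\Hper}{H^0_{\rm per}}
\newcommand{\Gper}{\gamma^0_{\rm per}}
\newcommand{\rper}{\rho^0_{\rm per}}
\newcommand{\epsF}{\varepsilon_{\rm F}}
\newcommand{\ket}[2]{|#1\rangle\langle #2|}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the well-posedness of the random phase approximation for crystals}
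\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear Hartree dynamics of a local defect in an insulating crystal has a unique global solution in the energy space [E.~Canc\`es and G.~Stoltz, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 29: 887--925, 2012]. We give a short and self-contained proof of this theorem, under the same assumptions. The response of the Fermi sea is controlled by an exact identity, the $f$-sum rule. The energy balance is obtained without regularizing the solution, from a continuity equation which only has to be checked on one-electron states.
\end{abstract}

\section{Introduction}

When a local defect appears in an insulator, the electrons of the host crystal move to screen it, and the field they create acts back on them. The Hartree model, or random phase approximation, is the simplest description of this process. The density matrix is written as $\Gper+Q(t)$, where $\Gper$ is the Fermi sea of the perfect crystal, and
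\begin{equation}
\label{eq:formal}
\ri\frac{dQ}{dt}=\left[\Hper+\vc(\rho_Q-\nu),\,\Gper+Q\right].
\end{equation}
Here $\Hper$ is the periodic mean-field Hamiltonian, $\nu(t)$ is the nuclear charge of the defect, $\rho_Q$ is the density of~$Q$, and $\vc(\varrho)=\varrho\star|\cdot|^{-1}$. The operator $Q(t)$ need not be trace-class, so that its density and its energy are not given by ordinary traces.

\medskip

For finitely many electrons, the well-posedness of such equations is classical, see for instance~\cite{Chadam}. Hainzl, Lewin and Sparber~\cite{HLSp} treated the Dirac sea with an ultraviolet cut-off, in which case the equation is an ordinary differential equation in a Hilbert space. Canc\`es and Stoltz~\cite{CS12} proved global existence and uniqueness for~\eqref{eq:formal} in the energy space~$\cQ$ of Canc\`es, Deleurence and Lewin~\cite{CDL08}. The homogeneous gas, which has no gap, was later studied by Lewin and Sabin~\cite{LS15}.

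In~\cite{CS12}, a local solution is built by contraction and continued by means of the energy. The bounds on $[V,\Gper]$ and on $\rho_Q$, as well as the coercivity of the energy, are imported from~\cite{CDL08}. The longest step is the energy balance, since the solution need not be differentiable in~$\cQ$. It is proved by regularizing $Q(t)$ with the operators $(1+\delta|\Hper-\epsF|)^{-1}$, where $\epsF$ is the Fermi level, and by showing that six remainder terms vanish with~$\delta$.

\medskip

We keep the general scheme of~\cite{HLSp,CS12}, and shorten the proof by means of three observations.
\begin{enumerate}
\item The norm of $[V,\Gper]$ can be computed, up to equivalence, by the $f$-sum rule.
\item Up to a weight, $\cQ$ is the space of self-adjoint Hilbert--Schmidt operators with trace-class diagonal blocks. The bounds on $\rho_Q$ and on $[V,Q]$ then follow from one inequality for products of $2\times2$ block matrices.
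\item Although $Q(t)$ may not be differentiable, its kinetic energy and its density (tested against a fixed potential) are absolutely continuous. Their derivatives are given by the same bilinear form, with opposite signs, and therefore cancel in the energy. The identities needed for this are linear in~$Q$, so that it suffices to check them for $Q=\ket uu$.
\end{enumerate}
No estimate is taken from~\cite{CS12} or~\cite{CDL08}. Besides the self-adjointness of $\Hper$, we only use Sobolev embeddings and elementary functional analysis.

These ideas have precedents. The $f$-sum rule is due to Thomas, Reiche and Kuhn, and is combined with the gap in~\cite{SWM} to bound the localization length of an insulator; see~\cite{HS,CL25} for related trace identities and commutator estimates. The block structure is that of~\cite{HLS05}, and of the restricted operator algebra and its predual~\cite{BRT}. Ozawa~\cite{Ozawa} derived the conservation laws of nonlinear Schr\"odinger equations directly from the Duhamel formula (see also~\cite{MMO}, and~\cite{Komech} for a direct argument for finite Hartree--Fock systems). Our energy balance is in the same spirit, and its last step is a variant of the Lions--Magenes lemma~\cite{LM}. The coercivity argument is that of~\cite{BBHS,CDL08}.

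\medskip

Section~\ref{sec:model} describes the model. In Section~\ref{sec:effective}, we state the estimates and the balance laws which hold when the effective potential is given. The well-posedness theorem is stated in Section~\ref{sec:NL}, and Section~\ref{sec:proofs} contains all the proofs.

\section{The Hartree model for insulating crystals}
\label{sec:model}

Function spaces are over $\R^3$, densities and potentials are real-valued, and scalar products are antilinear on the left. We denote by $\TC$ and $\HS$ the trace-class and Hilbert--Schmidt operators on~$L^2$, and by $\|\cdot\|$ the operator norm. The constants $C$ depend only on the host crystal.

\subsection{The host crystal}

Let $\Hper=-\frac12\Delta+V_{\rm per}$, with $V_{\rm per}\in L^2_{\rm loc}$ periodic. Such a potential is $\Delta$-bounded with relative bound zero~\cite[Theorem~XIII.96]{RS4}. Hence $\Hper$ is self-adjoint and bounded from below, with domain $H^2$ and form domain~$H^1$. As in~\cite{CS12}, the Fermi level $\epsF$ lies in a spectral gap. We set
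\[
H=\Hper-\epsF,\qquad P=\Gper=1_{(-\infty,0)}(H),\qquad P^\perp=1-P,\qquad A=|H|^{1/2},\qquad A_-=AP.
\]
Then $H=A^2(P^\perp-P)$, and $A$ is an isomorphism from $H^1$ onto~$L^2$. Since $H$ is bounded from below, $A_-$ is bounded, and $P$ is bounded from $L^2$ to~$H^2$. The operators $A$ and $P$ commute with complex conjugation, because $H$ does.

Let $(u_n)$ be an orthonormal basis of $\mathrm{Ran}\,P$. As $H^2$ embeds in the bounded continuous functions, the linear forms $u\mapsto(Pu)(x)$ are bounded on $L^2$ uniformly in~$x$. This means that the density $\rper=\sum_n|u_n|^2$ is bounded, so that
\begin{equation}
\label{eq:fP}
\|fP\|_{\HS}^2=\int_{\R^3}\rper\,|f|^2\le C\|f\|_{L^2}^2 .
\end{equation}

\subsection{Local defects}

The blocks of an operator $M$ are $M^{--}=PMP$, $M^{+-}=P^\perp MP$, $M^{-+}=PMP^\perp$ and $M^{++}=P^\perp MP^\perp$. With $\Lambda=(1-\Delta)^{1/2}$, the energy space $\cQ$ is the real Banach space of the self-adjoint operators $Q$ for which the norm
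\begin{equation}
\label{eq:oldnorm}
\|\Lambda Q\|_{\HS}+\|\Lambda Q^{++}\Lambda\|_{\TC}+\|\Lambda Q^{--}\Lambda\|_{\TC}
\end{equation}
is finite. The admissible states form the set $\cK=\{Q\in\cQ\,|\,0\le P+Q\le1\}$. The charge and the kinetic energy (relative to the Fermi level) are the linear forms
\[
\Tr_0(Q)=\Tr(Q^{++})+\Tr(Q^{--}),\qquad T(Q)=\Tr(AQ^{++}A)-\Tr(AQ^{--}A).
\]
Here and below, $AQA=M$ means that $Q=A^{-1}MA^{-1}$. The free evolution is $G(t)Q=\rme^{-\ri tH}Q\,\rme^{\ri tH}$, which is unchanged if $H$ is replaced by $\Hper$.

The Coulomb space $\cC$ is the Hilbert space of the tempered distributions $f$ with $\widehat f\in L^1_{\rm loc}$ and $|k|^{-1}\widehat f\in L^2$. Its scalar product is
\[
D(f,g)=4\pi\int_{\R^3}\frac{\overline{\widehat f(k)}\,\widehat g(k)}{|k|^2}\,dk .
\]
Its dual is $\cC'=\{W\in L^6\,|\,\nabla W\in L^2\}$, in which $C_c^\infty$ is dense. For $\varrho\in\cC$, the potential $V=\vc(\varrho)$ is the solution in $\cC'$ of $-\Delta V=4\pi\varrho$, and $D(\varrho,f)=\int Vf$ for all $f\in L^{6/5}\subset\cC$. We write $X=L^2\cap\cC$.

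If $Q\in\cQ$ has finite rank, then $Q=\sum_j\lambda_j\ket{v_j}{v_j}$ with $v_j\in H^1$, and its density is $\rho_Q=\sum_j\lambda_j|v_j|^2\in L^1\cap L^3\subset X$. The density used in~\cite{CDL08,CS12} is the continuous extension of this map to~$\cQ$. We reprove its existence in Lemma~\ref{lem:bounds}.

\section{Evolution in a given effective potential}
\label{sec:effective}

\subsection{Estimates}

Let $\TC^0$ be the space of the operators $M$ such that
\[
\|M\|_0:=\|M\|_{\HS}+\|M^{++}\|_{\TC}+\|M^{--}\|_{\TC}<\infty .
\]
From the formula $(BM)^{++}=B^{++}M^{++}+B^{+-}M^{-+}$ and its analogue for $(BM)^{--}$, we get
\begin{equation}
\label{eq:product}
\|BM\|_0\le\|B\|_{\rm res}\,\|M\|_0,
\qquad\text{where}\qquad
\|B\|_{\rm res}:=\|B\|+\|B^{+-}\|_{\HS}+\|B^{-+}\|_{\HS}.
\end{equation}

\begin{lemma}
\label{lem:space}
The map $Q\mapsto AQA$ is an isomorphism from $\cQ$ onto the self-adjoint part of $\TC^0$. We equip $\cQ$ with the equivalent norm $\|Q\|_\cQ=\|AQA\|_0$. The operators $\ket uu$ with $u\in H^2$ span a dense subspace of~$\cQ$, and $G$ is a strongly continuous group of isometries of $\cQ$ which preserves the bounded linear forms $\Tr_0$ and~$T$. Finally,
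\begin{equation}
\label{eq:coercive}
\forall Q\in\cK,\qquad T(Q)\ge0\quad\text{and}\quad\|Q\|_\cQ\le2\,T(Q)+2\|A_-\|\,T(Q)^{1/2}.
\end{equation}
\end{lemma}

\begin{lemma}[$f$-sum rule]
\label{lem:sumrule}
For all $W\in\cC'$,
\begin{equation}
\label{eq:sumrule}
\|AW^{+-}\|_{\HS}^2+\|W^{+-}A_-\|_{\HS}^2=\frac12\int_{\R^3}\rper\,|\nabla W|^2 .
\end{equation}
In particular, $\|AW^{+-}\|_{\HS}$ and $\|W^{+-}\|_{\HS}$ are bounded by $C\|\nabla W\|_{L^2}$.
\end{lemma}

\begin{lemma}
\label{lem:bounds}
The density extends to a bounded linear map $Q\mapsto\rho_Q$ from $\cQ$ to~$X$. Moreover, for $\varrho\in X$, $V=\vc(\varrho)$ and $Q\in\cQ$,
\[
\|V\|_{L^\infty}+\|\ri[V,P]\|_\cQ\le C\|\varrho\|_X,
\qquad
\|\ri[V,Q]\|_\cQ\le C\|\varrho\|_X\|Q\|_\cQ .
\]
\end{lemma}

\subsection{Balance laws}

By Lemma~\ref{lem:bounds},
\[
J(\varrho,Q):=T\big(\ri[\vc(\varrho),Q]\big)
\]
is a bounded bilinear form on $X\times\cQ$. Formally, it is the integral of $\nabla\vc(\varrho)$ against the current of~$Q$. The next lemma says that a potential does not by itself change the density, while the free evolution changes it according to the continuity equation.

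\begin{lemma}
\label{lem:identities}
Let $\varrho\in X$, $Q\in\cQ$ and $S=\ri[\vc(\varrho),P+Q]$. Then
\begin{equation}
\label{eq:kick}
\rho_S=0,\qquad\Tr_0(S)=0,\qquad T(S)=J(\varrho,Q),
\end{equation}
and, for all $t\in\R$,
\begin{equation}
\label{eq:free}
D(\varrho,\rho_{G(t)Q})=D(\varrho,\rho_Q)+\int_0^tJ(\varrho,G(r)Q)\,dr .
\end{equation}
\end{lemma}

\begin{proposition}
\label{prop:balance}
Let $I=[0,t_1]$ and $\sigma\in L^1(I,X)$. Assume that $Q\in C^0(I,\cQ)$ satisfies
\begin{equation}
\label{eq:effective}
Q(t)=G(t)Q^0+\int_0^tG(t-s)F(s)\,ds,\qquad F(s)=-\ri\big[\vc(\sigma(s)),P+Q(s)\big].
\end{equation}
Then, for all $t\in I$, the operator $P+Q(t)$ is unitarily equivalent to $P+Q^0$, and $\Tr_0(Q(t))=\Tr_0(Q^0)$. In addition,
\begin{align}
T(Q(t))&=T(Q^0)-\int_0^tJ(\sigma(r),Q(r))\,dr,\label{eq:work}\\
D(\varrho,\rho_{Q(t)})&=D(\varrho,\rho_{Q^0})+\int_0^tJ(\varrho,Q(r))\,dr\qquad\text{for all }\varrho\in X.\label{eq:continuity}
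\end{align}
\end{proposition}

Note that $F\in L^1(I,\cQ)$ by Lemma~\ref{lem:bounds}, so that the integral in~\eqref{eq:effective} is a Bochner integral in~$\cQ$.

\section{Well-posedness of the nonlinear dynamics}
\label{sec:NL}

The mild form of~\eqref{eq:formal} is
\begin{equation}
\label{eq:NL}
Q(t)=G(t)Q^0-\ri\int_0^tG(t-s)\big[\vc(\rho_{Q(s)}-\nu(s)),P+Q(s)\big]\,ds,
\end{equation}
and we define the energy of a solution as
\[
\cE(t)=T(Q(t))+\frac12\|\rho_{Q(t)}-\nu(t)\|_\cC^2 .
\]
It differs from the energy of~\cite{CS12} by $\frac12\|\nu(t)\|^2_\cC-\epsF\Tr_0(Q(t))$. The following is the theorem of~\cite[Section~4.1]{CS12}, together with an explicit bound on~$\cE$.

\begin{theorem}
\label{th:main}
Let $\nu\in L^1_{\rm loc}(\R_+,L^2)\cap W^{1,1}_{\rm loc}(\R_+,\cC)$ and $Q^0\in\cK$. Equation~\eqref{eq:NL} has exactly one solution in $C^0(\R_+,\cQ)$. For every $t\ge0$, this solution satisfies $Q(t)\in\cK$, $\Tr_0(Q(t))=\Tr_0(Q^0)$ and
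\begin{equation}
\label{eq:apriori}
\cE(t)^{1/2}\le\cE(0)^{1/2}+\frac1{\sqrt2}\int_0^t\|\nu'(s)\|_\cC\,ds .
\end{equation}
If $\Gper+Q^0$ is an orthogonal projector, then so is $\Gper+Q(t)$ for every $t\ge0$.
\end{theorem}

\begin{remark}
Periodicity plays no role in the proof. It applies to any real potential which is $\Delta$-bounded with relative bound zero, as long as $\epsF$ is not in the spectrum.
\end{remark}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:space}}

Since $A\Lambda^{-1}$ and $\Lambda A^{-1}$ are bounded, we may replace $\Lambda$ by $A$ in~\eqref{eq:oldnorm}. On the one hand, $\|AQ\|_{\HS}\le\|A^{-1}\|\,\|AQA\|_{\HS}$. On the other hand, the off-diagonal blocks of $AQA$ are $P^\perp(AQ)A_-$ and its adjoint, so that
\begin{equation}
\label{eq:equiv}
\|AQA\|_0\le2\|A_-\|\,\|AQ\|_{\HS}+2\|AQ^{++}A\|_{\TC}+2\|AQ^{--}A\|_{\TC}.
\end{equation}
This proves the first assertion, and $\Tr_0$ and $T$ are then clearly bounded.

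Finite-rank operators are dense in $\TC^0$, as is seen block by block. Since $\big\|\ket fg\big\|_0\le2\|f\|_{L^2}\|g\|_{L^2}$, their vectors can be taken in the dense subspace $A(H^2)=H^1$ of~$L^2$. This gives the density statement. As $\rme^{-\ri tH}$ commutes with $A$ and~$P$, the map $G(t)$ preserves $\|\cdot\|_\cQ$, $\Tr_0$ and~$T$. Strong continuity holds on the operators $\ket uu$, hence on~$\cQ$.

Let now $Q\in\cK$ and $\gamma=P+Q$. Then $Q^{++}=\gamma^{++}\ge0$ and $-Q^{--}=(1-\gamma)^{--}\ge0$, so the two trace norms in~\eqref{eq:equiv} add up to $T(Q)$. Expanding $\gamma^2\le\gamma$ gives $Q^2\le Q^{++}-Q^{--}$. For an orthonormal basis $(e_n)$ of $L^2$ contained in $H^1$, it follows that
\[
\|AQ\|_{\HS}^2=\sum_n\|QAe_n\|_{L^2}^2\le\sum_n\big\langle Ae_n,(Q^{++}-Q^{--})Ae_n\big\rangle=T(Q).
\]
Thus \eqref{eq:coercive} follows from~\eqref{eq:equiv}.\qed

\subsection{Proof of Lemma~\ref{lem:sumrule}}

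Let first $W\in C_c^\infty$. On $H^2$, we have $2WHW-W^2H-HW^2=[W,[H,W]]=|\nabla W|^2$. Taking the expectation in the basis vector $u_n\in\mathrm{Ran}\,P$, and using $H=A^2(P^\perp-P)$ and $Hu_n=-A_-^2u_n$, we obtain
\[
\|AP^\perp Wu_n\|_{L^2}^2-\|A_-Wu_n\|_{L^2}^2+\Re\langle Wu_n,WA_-^2u_n\rangle=\frac12\int_{\R^3}|u_n|^2|\nabla W|^2 .
\]
The second and third terms are absolutely summable in $n$, because $WP\in\HS$ by~\eqref{eq:fP}. Summing over $n$ gives
\[
\|AW^{+-}\|_{\HS}^2-\|A_-W^{--}\|_{\HS}^2+\|WA_-\|_{\HS}^2=\frac12\int_{\R^3}\rper\,|\nabla W|^2 .
\]
Now $\|WA_-\|_{\HS}^2=\|W^{--}A_-\|_{\HS}^2+\|W^{+-}A_-\|_{\HS}^2$, and $W^{--}A_-$ is the adjoint of $A_-W^{--}$. The diagonal terms cancel, which leaves~\eqref{eq:sumrule}.

For $W\in\cC'$, take $W_j\in C_c^\infty$ converging to $W$ in~$\cC'$. Then $W_jP\to WP$ in operator norm, since $P$ is bounded from $L^2$ to $L^3$. The identity for $W_j-W_l$ shows that $(AW_j^{+-})$ is a Cauchy sequence in $\HS$, and we can pass to the limit.\qed

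\subsection{Proof of Lemma~\ref{lem:bounds}}

Let $Q\in\cQ$ have finite rank, let $W\in C_c^\infty$, and set $M=AQA$ and $B=A^{-1}WA^{-1}$. By~\eqref{eq:product},
\[
\left|\int_{\R^3}W\rho_Q\right|=|\Tr(BM)|\le\|B\|_{\rm res}\|Q\|_\cQ\le C\big(\|B\|+\|W^{+-}\|_{\HS}\big)\|Q\|_\cQ .
\]
The embedding $H^1\subset L^4$ and~\eqref{eq:fP} bound the last bracket by $C\|W\|_{L^2}$. The embedding $H^1\subset L^{12/5}$ and Lemma~\ref{lem:sumrule} also bound it by $C(\|W\|_{L^6}+\|\nabla W\|_{L^2})\le C\|\nabla W\|_{L^2}$. By duality, $\|\rho_Q\|_X\le C\|Q\|_\cQ$, and the density extends to~$\cQ$.

Let now $\varrho\in X$ and $V=\vc(\varrho)$. In Fourier variables, we see that $\|\nabla V\|_{H^1}\le C\|\varrho\|_X$. The embeddings $H^1\subset L^3\cap L^6$ and $W^{1,6}\subset L^\infty$ then give $\|V\|_{L^\infty}+\|\nabla V\|_{L^3}\le C\|\varrho\|_X$. As
\[
\|\nabla(Vu)\|_{L^2}\le\|V\|_{L^\infty}\|\nabla u\|_{L^2}+\|\nabla V\|_{L^3}\|u\|_{L^6},
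\]
multiplication by $V$ is bounded on~$H^1$, that is, $B=AVA^{-1}$ is bounded on $L^2$. Its off-diagonal blocks are $(AV^{+-})A^{-1}$ and $A_-(V^{+-})^*A^{-1}$, so $\|B\|_{\rm res}\le C\|\varrho\|_X$ by Lemma~\ref{lem:sumrule}. For $Q\in\cQ$, set $M=AQA$ and $N=(AV^{+-})A_-$. Then
\[
A\,\ri[V,Q]\,A=\ri BM+(\ri BM)^*,\qquad A\,\ri[V,P]\,A=\ri N+(\ri N)^*.
\]
The first operator is estimated by~\eqref{eq:product}. The second one has no diagonal blocks, and is estimated by Lemma~\ref{lem:sumrule}.\qed

\subsection{Proof of Lemma~\ref{lem:identities}}

Let $V=\vc(\varrho)$. The operator $\ri[V,P]$ has no diagonal blocks, so $\Tr_0$ and $T$ vanish on it. Its density vanishes by time reversal. Indeed, conjugating operators by $u\mapsto\overline u$ is a real-linear isometry of~$\cQ$. It preserves the density, since it maps $\ket uu$ to $\ket{\overline u}{\overline u}$, and it changes the sign of $\ri[V,P]$.

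It remains to prove~\eqref{eq:free}, and that $\ri[V,Q]$ has zero density and zero charge. These statements are linear and continuous in $Q\in\cQ$, so we may assume that $Q=\ket uu$ with $u\in H^2$. Then
\[
\ri[V,Q]=\ket{\ri Vu}{u}+\ket{u}{\ri Vu},\qquad Vu\in H^1 .
\]
This operator has density $2\Re(\ri V|u|^2)=0$, hence zero trace, and its kinetic energy is $J(\varrho,Q)=2\Re\langle Hu,\ri Vu\rangle$. With $u_t=\rme^{-\ri tH}u\in H^2$, we conclude that
\[
\frac d{dt}D(\varrho,\rho_{G(t)Q})=\frac d{dt}\langle u_t,Vu_t\rangle=2\Re\langle Hu_t,\ri Vu_t\rangle=J(\varrho,G(t)Q),
\]
which is~\eqref{eq:free}.\qed

\subsection{Proof of Proposition~\ref{prop:balance}}

Apply the $G$-invariant forms $\Tr_0$ and $T$ to~\eqref{eq:effective}. By~\eqref{eq:kick}, this gives the conservation of the charge and~\eqref{eq:work}. Next, apply $Q\mapsto D(\varrho,\rho_Q)$ to~\eqref{eq:effective}, and use~\eqref{eq:free} in each term. Since $\rho_{F(s)}=0$, we get
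\[
D(\varrho,\rho_{Q(t)})=D(\varrho,\rho_{Q^0})+\int_0^tJ(\varrho,G(r)Q^0)\,dr+\int_0^t\!\!\int_s^tJ(\varrho,G(r-s)F(s))\,dr\,ds .
\]
By Fubini's theorem and~\eqref{eq:effective} at time~$r$, this is~\eqref{eq:continuity}.

The unitary equivalence is standard. Set $\Gamma(t)=P+G(-t)Q(t)$ and $w(t)=\rme^{\ri tH}\vc(\sigma(t))\,\rme^{-\ri tH}$. By~\eqref{eq:effective}, $\Gamma$ is absolutely continuous in operator norm, with $\ri\Gamma'=[w,\Gamma]$ almost everywhere. The operators $w(t)$ are self-adjoint and strongly measurable in~$t$, and $\|w(\cdot)\|\in L^1(I)$. By Picard iteration, the linear equation $\ri\phi'=w\phi$ therefore has a unique absolutely continuous solution $\phi:I\to L^2$ with any prescribed value at any given time. For two solutions $\phi$ and $\psi$, both $\langle\phi,\psi\rangle$ and $\langle\phi,\Gamma\psi\rangle$ have zero derivative. Hence $U(t):\phi(0)\mapsto\phi(t)$ is unitary, and $U(t)^*\Gamma(t)U(t)=P+Q^0$. It remains to note that $P+Q(t)=\rme^{-\ri tH}\Gamma(t)\,\rme^{\ri tH}$.\qed

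\subsection{Proof of Theorem~\ref{th:main}}

\subsubsection{A priori properties}

Let $Q\in C^0(I,\cQ)$ be any solution of~\eqref{eq:NL} on $I=[0,t_1]$. Proposition~\ref{prop:balance} applies with
\[
\sigma=\rho_Q-\nu\in L^1(I,X)\cap C^0(I,\cC).
\]
The charge is thus conserved. By unitary equivalence, $Q(t)\in\cK$, and $P+Q(t)$ is an orthogonal projector if $P+Q^0$ is.

We turn to the energy. Let $f(t)=\frac12\|\sigma(t)\|_\cC^2$ and $\sigma_h(t)=\frac12(\sigma(t+h)+\sigma(t))$ for $h>0$. For almost every $t\in(0,t_1-h)$, we can take $\varrho=\sigma_h(t)\in X$ in~\eqref{eq:continuity}, which gives
\begin{align*}
\frac{f(t+h)-f(t)}h&=D\left(\sigma_h(t),\frac{\sigma(t+h)-\sigma(t)}h\right)\\
&=J\left(\sigma_h(t),\frac1h\int_t^{t+h}Q\right)-D\left(\sigma_h(t),\frac1h\int_t^{t+h}\nu'\right).
\end{align*}
Let $h\to0$. On compact subsets of $(0,t_1)$, the function $\sigma_h$ tends to $\sigma$ in $L^1(X)$ and uniformly in~$\cC$. The average of $Q$ tends to $Q$ uniformly in~$\cQ$, and the average of $\nu'$ tends to $\nu'$ in $L^1(\cC)$. Hence $f'=J(\sigma,Q)-D(\sigma,\nu')$ in the sense of distributions. As $f$ is continuous and the right-hand side is in $L^1(I)$, the function $f$ is absolutely continuous on~$I$. When we add~\eqref{eq:work}, the terms in $J$ cancel:
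\[
\cE(t)=\cE(0)-\int_0^tD(\sigma(s),\nu'(s))\,ds .
\]
Since $T(Q(t))\ge0$, it follows that $|\cE'|\le\sqrt{2\cE}\,\|\nu'\|_\cC$. Integrating the derivative of $\sqrt{\cE+\varepsilon}$ and letting $\varepsilon\downarrow0$ proves~\eqref{eq:apriori}.

\subsubsection{Existence and uniqueness}

Fix $t_*>0$. By~\eqref{eq:coercive} and~\eqref{eq:apriori}, there is $R\ge1$, depending only on $Q^0$, $\nu$ and $t_*$, such that $\|Q^0\|_\cQ\le R/2$ and every solution on an interval $[0,t_1]\subset[0,t_*]$ satisfies $\|Q(t)\|_\cQ\le R/2$. Let $\Phi(t,Q)=-\ri[\vc(\rho_Q-\nu(t)),P+Q]$. By Lemma~\ref{lem:bounds}, for $Q_1$ and $Q_2$ of norm at most~$R$,
\[
\|\Phi(t,Q_1)\|_\cQ\le k(t)R,\qquad\|\Phi(t,Q_1)-\Phi(t,Q_2)\|_\cQ\le k(t)\|Q_1-Q_2\|_\cQ,
\]
where $k(t)=C(R+\|\nu(t)\|_X)$ is integrable on $[0,t_*]$. Split $[0,t_*]$ into finitely many intervals $[a,b]$ with $\int_a^bk\le1/2$. If $\|Q_a\|_\cQ\le R/2$, the map
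\[
Q\mapsto G(\cdot-a)Q_a+\int_a^{\cdot}G(\cdot-s)\Phi(s,Q(s))\,ds
\]
is a contraction of the closed ball of radius $R$ in $C^0([a,b],\cQ)$. Starting from $Q^0$, its fixed points extend the solution across the successive intervals, because the a priori bound gives $\|Q(a)\|_\cQ\le R/2$ at each step. The same bound places any other solution in these balls, so that it coincides with this one. As $t_*$ is arbitrary, the theorem is proved.\qed

\end{document}
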